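# A Fedder-type formula for plus-pure thresholds, with applications to ramification and rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the plus-pure threshold of any element of a complete regular local ring of mixed characteristic through an explicit sequence of power series in characteristic $p$. Benozzo, Jagathese, Pandey, Ramírez-Moreno, Schwede and Sridhar showed that this threshold tends to the $F$-pure threshold as the base is ramified. We give the optimal rate of convergence and, when the generic fibre is smooth, decide exactly when the limit is attained. We prove that the threshold is rational when the generic fibre has simple normal crossings, and hence always in dimension two. We also compute it for all diagonal hypersurfaces over all bases.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a complete regular local ring of mixed characteristic $(0,p)$, and let $0\ne f\in\mathfrak m$. The *plus-pure threshold* of [CP+] is
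$$\operatorname{ppt}(f)=\sup\{s\in\mathbb Q_{\ge0}: f^s\notin\mathfrak mR^+\},$$
where $R^+$ is the absolute integral closure. Throughout, $q$ is a power of $p$. We write $V$ for a complete DVR of mixed characteristic, $\varpi$ for a uniformizer, and $v$ for the valuation with $v(\varpi)=1$.

### Previous results

Let $f\in V[[x]]$, where $x$ is a tuple of variables, and put $\bar f=f\bmod\varpi$ and $V_e=V[\varpi^{1/p^e}]$. Theorem A of [BJ+] says that $\operatorname{ppt}(f\in V_e[[x]])$ tends to $\operatorname{fpt}(\bar f)$, with equality once $p^e\operatorname{fpt}(\bar f)\in\mathbb Z$. Over $W(k)$, Theorems C and E of that paper give
$$1-\tfrac1p\le\operatorname{ppt}(p^3+x^3+y^3)\le1-\tfrac1{p^2}\quad(p\equiv2\bmod 3),$$
$$\operatorname{ppt}(p^q+x_2^q+\dots+x_n^q)>\tfrac1q\quad(p\text{ odd}).$$

The threshold of $p^a+x^b$ was found for certain $(p,a,b)$ in [CP+]. Yoshikawa [Yo] gave a method for proving perfectoid purity, that is, $\operatorname{ppt}=1$.

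Yamaguchi [Ya] proved a lower bound for $\sum x_i^{m_i}$ over $\mathbb Z_p$ when at most one carry occurs at each digit of an associated base-$p$ addition. He deduced $\operatorname{ppt}(x^a+y^b)=1/a+1/b$ for $a,b\ge2$. For $p=2$ he obtained further bounds and classified the BCM-regular diagonal hypersurfaces.

General foundations are developed in [CF+]. Rationality of the related perfectoid pure threshold of $p$ on lifts of rational double points is proved in [RDP]. I know of no earlier general formula for $\operatorname{ppt}(f)$, and of no rationality theorem beyond explicit families.

### New results

Assume for the moment that $k$ is perfect; Lemma 3.2 reduces the general case to this one. Choose a regular system of parameters $x_1,\dots,x_n$ and write
$$R=A/(d),\qquad A=W(k)[[X_1,\dots,X_n]],\qquad d\equiv p \pmod{(X)}.$$
Let $\phi$ be the Frobenius lift of $A$ with $\phi(X_i)=X_i^p$. Put $S=A/p$, $\mathfrak n=(X)S$ and $\pi=d\bmod p$. Thus $0\neq\pi\in\mathfrak n$. Set
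$$\gamma(N)=\sum_{j\ge0}p^j\lfloor N/p^j\rfloor,\qquad L(q)=\min\{N:\gamma(N)\ge q\}.$$
Since $\gamma(N)\ge\frac12N\log_pN$, we have $L(q)/q=O(1/\log q)$.

For $g\in A$, define $H_N(g)$ by
$$\exp\Big(\sum_{j\ge0}\phi^j\Big(\frac gd\Big)\frac{z^{p^j}}{p^j}\Big)\bmod p\;=\;\sum_{N\ge0}\frac{H_N(g)}{\pi^{\gamma(N)}}\,z^N. \tag{1}$$
The exponential has coefficients in $A_{(p)}$, and $H_N(g)\in S$; see §2. These elements play the role of the powers $f^N$ in characteristic $p$.

**Theorem 1.** *Let $g\in A$ lift $f$. Then $\nu(q)=\max\{N:H_N(g)\notin\mathfrak n^{[q]}\}$ is finite, and*
$$\Big|\operatorname{ppt}(f)-\frac{\nu(q)}q\Big|\le\frac{L(q)}q .$$
*In particular $\operatorname{ppt}(f)=\lim_{q\to\infty}\nu(q)/q$.*

In Theorems 2–4 the residue field is arbitrary. Let $f=uf_1^{m_1}\cdots f_l^{m_l}$ be a prime factorization. We say that $f$ has *snc generic fibre* if, at each maximal ideal of $R[1/p]$, the $f_i$ lying in that ideal form part of a regular system of parameters. This imposes no condition modulo $p$.

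**Theorem 2.** *If $f$ has snc generic fibre, then $\operatorname{ppt}(f)\in\mathbb Q$. In particular, this holds for every $f$ when $\dim R=2$, and in any dimension when $R/f$ has an isolated singularity.*

The next theorem strengthens [BJ+, Theorem A].

**Theorem 3.** *Let $f\in V[[x]]$ be a nonunit with $\bar f\ne0$, and put $\lambda=\operatorname{fpt}(\bar f)$. For a finite extension of DVRs $V'/V$ with ramification index $r$, write $\operatorname{ppt}_{V'}=\operatorname{ppt}(f\in V'[[x]])$.*

*(a) We have $\lambda\le\operatorname{ppt}_{V'}\le\lambda+1/r$, and both bounds are optimal. Also $\operatorname{ppt}_{V'}\le\lceil p^j\lambda\rceil/p^j$ whenever $1\le p^j\le r$.*

*(b) If $f$ has snc generic fibre, then $\operatorname{ppt}_{V_e}=\lambda+\varepsilon_e/p^e$, where the $\varepsilon_e$ lie in a finite subset of $\mathbb Q\cap[0,1)$.*

*(c) If $(V[[x]]/f)[1/p]$ is regular, there is an $M$, independent of $V'$, such that $\operatorname{ppt}_{V'}\ge\lceil p^j\lambda\rceil/p^j$ whenever $p^j\ge Mr$. Hence $\operatorname{ppt}_{V'}=\lambda$ for some $V'$ if and only if $\lambda\in\mathbb Z[1/p]$. Otherwise $r(\operatorname{ppt}_{V'}-\lambda)$ is bounded away from $0$.*

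For $\alpha\in\mathbb Z[1/p]_{\ge0}^{\,l}$, put $|\alpha|=\sum\alpha_i$ and
$$c_j(\alpha)=\lfloor p^j|\alpha|\rfloor-\sum_i\lfloor p^j\alpha_i\rfloor,\qquad \kappa(\alpha)=\sum_{j\in\mathbb Z}c_j(\alpha)p^{-j}.$$
Here $c_j\in\{0,\dots,l-1\}$ is the amount carried into the $p^{-j}$ place when the $\alpha_i$ are added in base $p$. Almost all $c_j$ vanish.

**Theorem 4.** *Let $f=\sum_{i=1}^l b_ix^{a_i}\in V[[x]]$ be a nonunit, where $0\ne b_i\in V$ and the exponent vectors $a_i$ are affinely independent. Call $\alpha\in\mathbb Z[1/p]_{\ge0}^{\,l}$ admissible if every coordinate of $\sum\alpha_ia_i$ is less than $1$ and*
$$\sum_i\alpha_iv(b_i)+v(p)\,\kappa(\alpha)<1 .$$
*Then $\operatorname{ppt}(f)=\sup\{|\alpha|:\alpha\text{ admissible}\}$. This number is rational and effectively computable.*

In characteristic $p$ carries are forbidden [He]. In mixed characteristic they are allowed at the cost $v(p)\kappa(\alpha)$. Theorem 4 covers all diagonal hypersurfaces, with or without a term $\varpi^a$.

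**Corollary 5.**

*(a) Over $W(k)$ with $p\equiv2\pmod 3$,*
$$\operatorname{ppt}(p^3+x^3+y^3)=1-\frac{p+1}{3p^2}.$$

*(b) Over $W(k)$, for $q=p^e>1$ and $2\le n\le p$,*
$$\operatorname{ppt}(p^q+x_2^q+\dots+x_n^q)=\frac nq-\frac{(n-1)p}{(p-1)q^2}.$$

*(c) Over $\mathbb Z_3[3^{1/3^e}]$,*
$$\operatorname{ppt}(x^4+y^4+z^4+x^2y^2z^2)=\frac12+\frac1{4\cdot3^e}.$$

*(d) Let $n\ge2$ and $m_0,\dots,m_n\ge2$. Put $B_j=p^j-1-\sum_i(\lceil p^j/m_i\rceil-1)$. Then $\mathbb Z_p[[x_0,\dots,x_n]]/(\sum x_i^{m_i})$ is BCM-regular if and only if*
$$\sum_i\frac1{m_i}>1\qquad\text{and}\qquad\sum_{j\ge1}\frac{\max(B_j,0)}{p^j}<1 .$$

Part (a) answers the question in [BJ+, §4.2]. Part (b) gives $\operatorname{ppt}(27+x^3)=1/2$ over $\mathbb Z_3$; compare [CP+, Question 5.1]. Part (c) shows that the limit is never attained for this quartic, which was left open in [BJ+, §3]. Part (d) extends Yamaguchi's classification to all primes. I do not prove rationality for arbitrary $f$.

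**Sources of ideas.** Formula (1) is a $p$-typical relative of Pridham's $q$-divided powers [Pr] and of prismatic envelopes [BS]. Section 5 combines an approximation in the spirit of [Sch, Lemma 6.5], Tougeron's form of Newton's method, and the dynamics of jumping numbers from [BlMS, KLZ].

## 2. The elements $H_N$

Let $\mathrm{AH}(z)=\exp(\sum_jz^{p^j}/p^j)=\sum_m e_mz^m$ be the Artin–Hasse exponential. Its coefficients lie in $\mathbb Z_{(p)}$, and $e_m=1/m!$ for $m<p$. For a Witt vector $w=(w_0,w_1,\dots)$ over a $\mathbb Z_{(p)}$-algebra, put
$$E(w,z)=\prod_{j\ge0}\mathrm{AH}(w_jz^{p^j}).$$
Over a $p$-torsion-free ring this equals $\exp(\sum_j\mathrm{gh}_j(w)z^{p^j}/p^j)$, where $\mathrm{gh}_j$ are the ghost components. Hence, universally,
$$E(w+w',z)=E(w,z)E(w',z),\qquad E([a]w,z)=E(w,az). \tag{2}$$

There is a ring map $A\to W(A)$ with ghost components $(\phi^j)_j$. Reducing modulo $p$ gives $A\to W(S)$, with $X_i\mapsto[X_i]$. The image of $d$ is $(\pi,d_1,\dots)$. Here $d_1$ is a unit, because $d$ maps to $p=(0,1,0,\dots)$ in $W(k)$. So in $W(S_{\rm perf})$ we have $d=[\pi]-pu$ with $u$ a unit.

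Let $P$ be a perfect $S$-algebra in which $\pi$ is a nonzerodivisor. Then $d$ is a unit of $W(P[1/\pi])$. For $g\in W(P)$, define $H_N(g)\in P[1/\pi]$ by
$$E(g/d,z)=\sum_NH_N(g)\pi^{-\gamma(N)}z^N.$$
For $g\in A$ this agrees with (1), by the ghost formula over $A_{(p)}$.

**Lemma 2.1.** *We have $H_N(g)\in P$ and $H_N(g)\equiv U_Ng_0^N\pmod\pi$, where $U_N=H_N(1)$ is a unit of $S$. If $g\in A$, then $H_N(g)\in S$ and the congruence holds in $S$.*

*Proof.* With $\omega=p/[\pi]$ we have $g/d=[\pi]^{-1}\sum_j\omega^ju^jg$. Any $h\in W(P)$ can be written as $[h_0]+\omega[\pi]h'$ with $h'\in W(P)$. Apply this successively to the coefficients of $\omega^0,\omega^1,\dots$. We obtain
$$g/d=\sum_jp^j[a_j\pi^{-j-1}],\qquad a_j\in P,\quad a_j\equiv u_0^jg_0\pmod\pi.$$
So the $j$-th Witt coordinate of $g/d$ is $(a_j\pi^{-j-1})^{p^j}$. The coefficient of $z^N$ in $E(g/d,z)$ is therefore
$$\sum_{\sum n_jp^j=N}\ \pi^{-\sum_j(j+1)n_jp^j}\prod_je_{n_j}a_j^{n_jp^j}.$$
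Now
$$\sum_j(j+1)n_jp^j=\sum_{i\ge0}\sum_{j\ge i}n_jp^j\le\sum_{i\ge0}p^i\lfloor N/p^i\rfloor=\gamma(N),$$
with equality exactly when the $n_j$ are the base-$p$ digits of $N$. Thus $H_N(g)\in P$. Modulo $\pi$ it equals $g_0^N$ times a unit independent of $g$.

For $g\in A$, take $P=S_{\rm perf}$. Since $g/d\in W(S[1/\pi])$, the remaining claims follow from $S_{\rm perf}\cap S[1/\pi]=S$. ∎

For an integer vector $\beta$ we have $\gamma(|\beta|)-\sum\gamma(\beta_i)=\kappa(\beta)\ge0$. So (2) gives
$$H_N([a]g)=a^NH_N(g),\qquad H_N\Big(\sum_ig_i\Big)=\sum_{|\beta|=N}\pi^{\kappa(\beta)}\prod_iH_{\beta_i}(g_i). \tag{3}$$
For $y\in W(P)$ the series $E(y,z)$ has coefficients in $P$, so $H_m(dy)\in\pi^{\gamma(m)}P$. Therefore
$$H_N(g+dy)\in\sum_{m=0}^N\pi^{\gamma(m)}H_{N-m}(g)\,P. \tag{4}$$

## 3. Proof of Theorem 1

A *test algebra* for $(R,f)$ is a $p$-torsion-free perfectoid $R$-algebra $C$ on which $x_1,\dots,x_n$ is a regular sequence, together with compatible systems of $p$-power roots of the $x_i$ and of $f$. In particular $\mathfrak mC\ne C$.

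The $p$-adic completion of $R^+$ is perfectoid, and it is a balanced big Cohen–Macaulay algebra by [Bh, Corollary 5.17]. So it is a test algebra. Theorem 1 follows from the next statement.

**Proposition 3.1.** *For any test algebra $C$, the number $s_C=\sup\{s\in\mathbb Z[1/p]_{\ge0}:f^s\notin\mathfrak mC\}$ satisfies $|s_C-\nu(q)/q|\le L(q)/q$ for all $q$. Hence $s_C=\operatorname{ppt}(f)$ for every test algebra.*

*Proof.* **Step 1: tilting.** Let $P=C^\flat$, let $\theta:W(P)\to C$ be Fontaine's surjection, and let $\iota:A\to C$ be the structure map.

Since $k$ is perfect, $A$ is obtained from $\phi^e(A)$ by freely adjoining $p^e$-th roots of the $\phi^e(X_i)$. So there is a unique $\iota_e:A\to C$ with $\iota_e\phi^e=\iota$ and $\iota_e(X_i)=x_i^{1/p^e}$. Modulo $p$ these maps define $S\to P=\varprojlim C/p$.

The composite $A\to W(P)\to C$ is $\iota$. Indeed, $\theta$ modulo $p^{e+1}$ is computed by projecting the Witt coordinates to the $e$-th copy of $C/p$, lifting them to $C$, and applying $\mathrm{gh}_e$. On $A$ this gives $\iota_e\phi^e=\iota$.

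Thus $d\in\ker\theta$. An element of $\ker\theta$ whose Witt coordinate of index $1$ is a unit generates $\ker\theta$ [BMS, Remark 3.11]. So $C=W(P)/d$ and $C/p=P/\pi$. The elements $p$ and $d$ are nonzerodivisors in $W(P)$, and $C$ has no $p$-torsion. Hence $\pi$ is a nonzerodivisor in $P$.

Put $T=(f,f^{1/p},\dots)\in P$. Then $[T]-g\in dW(P)$, and
$$f^s\in\mathfrak mC\iff T^s\in\mathfrak nP. \tag{5}$$

**Step 2: $\mathfrak n^{[q]}P\cap S=\mathfrak n^{[q]}$.** Otherwise the socle generator $(X_1\cdots X_n)^{q-1}$ lies in $\mathfrak n^{[q]}P$. Take $q$-th roots and use $P/\pi=C/p$. With $y_i=x_i^{1/q}$ we get
$$(y_1\cdots y_n)^{q-1}\in(y_1^q,\dots,y_n^q)C.$$
This is impossible for a regular sequence. The sequence $y_1,\dots,y_n$ is regular because the sequence of its $q$-th powers is.

**Step 3: comparison.** Let $\mu=\max\{N:T^N\notin\mathfrak n^{[q]}P\}$. By (5), $\mu<q$ and $\mu/q\le s_C\le(\mu+1)/q$.

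Write $L=L(q)$. For $m\ge L$ we have $\pi^{\gamma(m)}\in\mathfrak n^{[q]}$. Also $H_N([T])=U_NT^N$. Applying (4) in both directions gives, for $N\ge L$,
$$H_N(g)\in T^{N-L+1}P+\mathfrak n^{[q]}P,\qquad T^N\in\sum_{m<L}H_{N-m}(g)P+\mathfrak n^{[q]}P.$$
The first inclusion and Step 2 give $\nu(q)\le\mu+L-1$. The second gives $\mu\le\nu(q)+L-1$. This proves the estimate. Letting $q\to\infty$ shows that $s_C$ does not depend on $C$. ∎

For arbitrary $k$, write $R=\Lambda[[X]]/(d)$ with $\Lambda$ a Cohen ring. Adjoin to $\Lambda$ compatible $p$-power roots of lifts of a $p$-basis of $k$, and complete. This gives $W(k_{\rm perf})$. Put $\tilde R=W(k_{\rm perf})[[X]]/(d)$.

**Lemma 3.2.** $\operatorname{ppt}(f\in R)=\operatorname{ppt}(f\in\tilde R)$.

*Proof.* The $\mathfrak m$-adic completion $C$ of $R^+$ is perfectoid [ČS, Proposition 2.1.11] and balanced big Cohen–Macaulay [BH, Corollary 8.5.3]. Choosing the roots above in $R^+$ makes $C$ an $\tilde R$-algebra, hence a test algebra for $(\tilde R,f)$. Since $C/\mathfrak mC=R^+/\mathfrak mR^+$, we have $s_C=\operatorname{ppt}(f\in R)$. Apply Proposition 3.1. ∎

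If $R=V[[x]]$, then $\tilde R=\tilde V[[x]]$ for a DVR $\tilde V$ with the same uniformizer. When $V$ has perfect residue field, we use the presentation $A=W(k)[[t,X]]$, with $t\mapsto\varpi$ and $d\in W(k)[[t]]$. Then $\pi$ is $t^{v(p)}$ times a unit of $k[[t]]$.

## 4. Explicit thresholds

### Proof of Theorem 4

By Lemma 3.2 we may assume that $k$ is perfect. Lift $f$ to $g=\sum u_it^{v(b_i)}X^{a_i}$ with $u_i\in W(k)[[t]]^\times$. By Lemma 2.1, applied to $V$, each $H_m(u_i)$ is a unit of $k[[t]]$. So (3) gives
$$H_N(g)=\sum_{|\beta|=N}u_\beta(t)\;t^{\,\sum\beta_iv(b_i)+v(p)\kappa(\beta)}\;X^{\sum\beta_ia_i},\qquad u_\beta\in k[[t]]^\times.$$
By affine independence, distinct $\beta$ with $|\beta|=N$ give distinct monomials in $X$. So there is no cancellation. Since $\kappa(\beta/q)=\kappa(\beta)/q$, we have $H_N(g)\notin\mathfrak n^{[q]}$ exactly when $\beta/q$ is admissible for some $\beta$ with $|\beta|=N$. Theorem 1 now gives the formula.

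For rationality, note that an admissible $\alpha$ has all $\alpha_i<1$ and $c_0=0$, so $|\alpha|<1$. Read the base-$p$ digits of $\alpha$ from right to left. The carries $c_j$, the digits of $|\alpha|$, and the digits of the left sides of the admissibility inequalities can all be computed with bounded memory. So a finite automaton recognizes the pairs $(\alpha,|\alpha|)$ with $\alpha$ admissible.

Regular languages are closed under projection and reversal. Hence the expansions of the numbers $|\alpha|$, with trailing zeros allowed, are recognized by a deterministic automaton reading from left to right. An expansion of their supremum is obtained by always choosing the largest digit after which acceptance is still possible. That choice depends only on the current state. So the expansion is eventually periodic and computable. ∎

### Proof of Corollary 5

**(a)** Admissibility means $3\alpha_1+\kappa<1$ and $\alpha_2,\alpha_3<1/3$. Put
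$$s=1-\frac{p+1}{3p^2},\qquad\beta=\Big(\frac{p^2-p-2}3,\frac{p^2-1}3,\frac{p^2-1}3\Big).$$
Then $|\beta|=p^2s-1$, $\lfloor\beta_i/p\rfloor=(p-2)/3$ for each $i$, and $\lfloor|\beta|/p\rfloor=p-1$.

For $m\ge1$, let $\alpha'=(1-p^{-2m})(\frac23,\frac13,0)$. Its two nonzero entries add without carries, since all $2m$ digits of their sum are $p-1$. So $\alpha=(\beta+\alpha')/p^2$ has $\kappa(\alpha)=1/p$, and it is admissible. As $m\to\infty$, $|\alpha|\to s$.

Conversely, suppose $\alpha$ is admissible and $|\alpha|\ge s$. Then $\lfloor p|\alpha|\rfloor\ge p-1$ and $\lfloor p\alpha_i\rfloor\le(p-2)/3$, so $c_1\ge1$. Adding the three constraints gives $\kappa<3-3s=1/p+1/p^2$, so $c_2=0$. Also $3\alpha_1<1-1/p$, so $\lfloor p^2\alpha_i\rfloor\le\beta_i$ for all $i$. Hence $\lfloor p^2|\alpha|\rfloor\le p^2s-1$. This is a contradiction, because $p^2s$ is an integer.

**(b)** Put $\delta_i=1/q-\alpha_i$ and $\delta=\sum\delta_i$. Admissibility means that all $\delta_i>0$ and $\kappa<q\delta_1$. When all $\delta_i>0$, the assumption $n\le p$ gives $c_j=0$ for $j<e$. For $j\ge e$,
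$$c_j=\sum_i\lceil p^j\delta_i\rceil-\lceil p^j\delta\rceil .$$
We must show that $\inf\delta=\Delta$, where $\Delta=(n-1)\sum_{j\ge2e}p^{-j}\le1/q$.

Since $c_j\le n-1$ and almost all $c_j$ vanish, $\kappa<q\Delta$. So any $\delta_1\in[\Delta,1/q]\cap\mathbb Z[1/p]$, together with arbitrarily small $\delta_2,\dots,\delta_n>0$, is admissible. Thus $\inf\delta\le\Delta$.

Suppose $\delta<\Delta$. Let $\Delta_J=(n-1)\sum_{j=2e}^Jp^{-j}$, and take $J$ minimal with $\delta_1\le\Delta_J$. For $e\le j<J$ we have $\Delta_j<\delta_1<\delta<\Delta_j+p^{-j}$. So $\lceil p^j\delta_1\rceil=\lceil p^j\delta\rceil$, and $c_j\ge n-1$. Therefore
$$\kappa\ge(n-1)\sum_{j=e}^{J-1}p^{-j}\ge q\Delta_J\ge q\delta_1,$$
and $\alpha$ is not admissible.

**(c)** Admissibility at level $e$ means $4\alpha_i+2\alpha_4<1$ for $i\le3$, and $\kappa<3^{-e}$. Let $\sigma_e$ be the supremum of $|\alpha|$.

The linear constraints give $|\alpha|<3/4$. The vectors $\frac14(1-9^{-m})(1,1,1,0)$ have $\kappa<2\sum_{j\ge1\text{ odd}}3^{-j}<1$. So $\sigma_0=3/4$.

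For $e\ge1$, an admissible $\alpha$ has $c_1=0$ and $\alpha_1,\alpha_2,\alpha_3<1/3$. So $|\alpha|\ge1/3$ forces $\alpha_4\ge1/3$. The substitution $\alpha'=3\alpha-(0,0,0,1)$ preserves the linear constraints in both directions, and $\kappa(\alpha')=3\kappa(\alpha)$. Hence $\sigma_e=(1+\sigma_{e-1})/3$, which gives the formula.

**(d)** We use [Ya, Proposition 2.7]: a domain $\mathbb Z_p[[x_0,\dots,x_n]]/(x_0^m+h(x_1,\dots,x_n))$ is BCM-regular if and only if $\operatorname{ppt}(h)>1-1/m$. Our ring is a domain by Eisenstein's criterion, since $h=\sum_{i\ge1}x_i^{m_i}$ is squarefree. So it is BCM-regular exactly when some $\alpha=(\alpha_1,\dots,\alpha_n)$ satisfies
$$\alpha_i<1/m_i,\qquad\kappa(\alpha)<1,\qquad|\alpha|>1-1/m_0 .$$
Put $a_{ij}=\lceil p^j/m_i\rceil-1$, so that $\lfloor a_{i,j+1}/p\rfloor=a_{ij}$.

If such an $\alpha$ exists, then $\sum1/m_i>1$. Moreover $\lfloor p^j|\alpha|\rfloor\ge p^j-1-a_{0j}$ and $\lfloor p^j\alpha_i\rfloor\le a_{ij}$. So $c_j\ge\max(B_j,0)$, which proves necessity.

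Conversely, assume both inequalities. We have $B_0=0$, and there is a least $J\geq1$ with $B_J<0$. Some $a_{iJ}$ is prime to $p$, since otherwise $B_J=pB_{J-1}+p-1\ge0$. Renumber the variables so that this $i$ is $0$. From $B_{J-1}\ge0>B_J$ we get
$$\sum_{i\ge1}pa_{i,J-1}\le p^J-a_{0J}\le\sum_{i\ge1}a_{iJ}.$$
Choose integers $\beta_i\in[pa_{i,J-1},a_{iJ}]$ with sum $p^J-a_{0J}$, and put $\alpha=\beta/p^J$. Since $p\nmid a_{0J}$, we have $c_j=B_j$ for $0\le j<J$. All other $c_j$ vanish. So $\alpha$ satisfies the three conditions. ∎

For $p=5$ and all $m_i=m$, the cases $(m,n)=(21,21),(21,22),(22,22)$ are left open in [Ya, Example 1.2]. The second sum in (d) is $124/125$, $114/125$ and $114/125$ respectively. So all three rings are BCM-regular.

## 5. Rationality

Proposition 3.1 lets us choose the test algebra. We construct one that is controlled by a finite $S$-algebra. In Lemmas 5.1 and 5.2, $k$ is perfect.

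**Lemma 5.1.** *Let $g_1,\dots,g_l\in(X)A$ and $N\ge2$. There are a finite free local $S$-algebra $D$ and nonunits $T_i\in D$ such that $[T_i]-g_i\in(d,p^N)W(D_{\rm perf})$.*

*Proof.* Take variables $y_{ij}$, for $1\le i\le l$ and $0\le j\le N-2$. In $W(S[[y]])$, put $y_i=(y_{i0},\dots,y_{i,N-2},0,\dots)$ and write
$$g_i+dy_i=(G_{i0},G_{i1},\dots).$$
Modulo $\mathfrak n$ this vector becomes $py_i=(0,y_{i0}^p,y_{i1}^p,\dots)$. So the variables $X$ and the $G_{ij}$ with $1\le j\le N-1$ form a system of parameters of the regular ring $S[[y]]$. Hence
$$D=S[[y]]/(G_{ij}:1\le i\le l,\ 1\le j\le N-1)$$
is finite and free over $S$. Put $T_i=G_{i0}$. Then $g_i+dy_i=[T_i]$ in $W_N(D_{\rm perf})=W(D_{\rm perf})/p^N$. ∎

Frobenius on $S$ is flat, so $D_{\rm perf}$ is a filtered colimit of flat local $S$-algebras. It is therefore faithfully flat over $S$.

**Lemma 5.2.** *Let $D$ be a finite free local $S$-algebra and $T\in D$ a nonunit. For $a\in\mathbb Z_{>0}^n$, put*
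$$\tau(a)=\inf\{s\in\mathbb Z[1/p]_{\ge0}:T^s\in(X_1^{a_1},\dots,X_n^{a_n})D_{\rm perf}\}.$$
*The numbers $\tau(a)$ are rational and have a common denominator.*

*Proof.* The Frobenius $F$ acts bijectively on $H^n_{\mathfrak n}(D_{\rm perf})$. The image $\mathcal M$ of $H^n_{\mathfrak n}(D)$ in this module is an $F$-stable Artinian $D$-module. For $\eta\in\mathcal M$, put $\tau(\eta)=\inf\{s:T^s\eta=0\}$, which is finite. By flatness, $\tau(a)=\tau([1/X^a])$. Moreover
$$\tau(F\eta)=p\,\tau(\eta),\qquad\tau(T^m\eta)=\tau(\eta)-m\quad\text{for integers }0\le m<\tau(\eta).$$

Let $\Sigma=\tau(\mathcal M)\cap(0,1]$, viewed also as a subset of $\mathbb R/\mathbb Z$. It contains the class of every nonzero $\tau(\eta)$, and it is stable under multiplication by $p$. It suffices to prove that $\Sigma$ is finite, since a point with finite orbit is rational.

Each set $\{\eta:\tau(\eta)\le s\}$ is a submodule of $\mathcal M$. So $\Sigma$ is well-ordered. In particular, its closure is countable, and it accumulates at no point from the right.

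Suppose $\Sigma$ is infinite. Its set of accumulation points in $\mathbb R/\mathbb Z$ is nonempty, compact, countable and stable under multiplication by $p$. Choose a minimal nonempty closed stable subset. By Baire's theorem this subset has an isolated point. Every forward orbit in it is dense, so that point is periodic. Thus $\Sigma$ accumulates from the left at some $\zeta=b/(p^j-1)\in(0,1]$, with $b,j$ positive integers.

Put $\Phi=T^bF^j$. Then
$$\Phi^m\eta=F^{jm}\big(T^{\zeta(1-p^{-jm})}\eta\big).$$
The Hartshorne–Speiser–Lyubeznik theorem [Ly, Proposition 4.4] says that the kernels of the iterates of a Frobenius action on an Artinian module over a Noetherian local ring stabilize. Apply it to the action
$$(\eta_1,\dots,\eta_j)\mapsto(T^bF\eta_j,F\eta_1,\dots,F\eta_{j-1})$$
on $\mathcal M^j$. It follows that the kernels of the $\Phi^m$ stabilize, say at $m_0$.

If $\tau(\eta)<\zeta$, then $\Phi^m\eta=0$ for some $m$. So $\Phi^{m_0}\eta=0$, and $\tau(\eta)\le\zeta(1-p^{-jm_0})$. This contradicts accumulation at $\zeta$ from the left. ∎

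The next lemma turns the approximation of Lemma 5.1 into an equality. Let $\Lambda$ be a complete DVR of mixed characteristic, and let $C$ be a $p$-adically complete $\Lambda[[X]]$-algebra. For $\xi\in(pC)^n$, Taylor's formula defines a $\Lambda$-algebra map $\Lambda[[X]]\to C$, $g\mapsto g(X+\xi)$. It agrees with the structure map modulo $p$.

**Lemma 5.3.** *Let $I\subset\Lambda[[X]]$ be an ideal and $g_1,\dots,g_l\in\Lambda[[X]]$. Suppose that at each maximal ideal $\mathfrak q\supseteq I$ of $\Lambda[[X]][1/p]$, the $g_i$ lying in $\mathfrak q$ form part of a regular system of parameters. Then there is an $N\ge2$ with the following property. For every $p$-adically complete $\Lambda[[X]]/I$-algebra $C$ and all $b_i\in C$, there are $\xi\in(pC)^n$ and units $u_i\in C$ with*
$$u_i\,g_i(X+\xi)=g_i+p^Nb_i\qquad(1\le i\le l).$$

*Proof.* Let $J$ be the $l\times(n+l)$ matrix $(\partial g_i/\partial X_j\mid\operatorname{diag}(g_i))$. The residue field $K$ of $\mathfrak q$ is finite and separable over $\Lambda[1/p]$. So the gradient identifies $\mathfrak q/\mathfrak q^2$ with $K^n$. By hypothesis, $J$ therefore has rank $l$ at each $\mathfrak q\supseteq I$. Hence there are $c\ge1$ and a matrix $J'$ over $\Lambda[[X]]/I$ with $JJ'=p^c\cdot\mathrm{Id}$.

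Put $N=2c+1$, and substitute $(\xi,u-1)=p^{c+1}J'w$ with $w\in C^l$. Then
$$\big(u_ig_i(X+\xi)\big)_i=(g_i)_i+p^N\big(w+pQ(w)\big),$$
where $Q$ is a tuple of power series over $C$ whose coefficients tend to $0$ $p$-adically. The contraction $w\mapsto b-pQ(w)$ has a fixed point, which gives the solution. ∎

The proof uses the hypothesis only through the identity $JJ'=p^c\cdot\mathrm{Id}$. This identity persists under the base change of Lemma 3.2. So in applying Lemma 5.3 we may pass to a perfect residue field.

### Proof of Theorem 2

Assume $k$ is perfect, and lift the prime factors $f_i$ to $g_i\in(X)A$. The snc hypothesis says that Lemma 5.3 applies to the list $d,g_1,\dots,g_l$, with $\Lambda=W(k)$ and $I=(d)$. Let $N$ be the resulting integer. Take $D$ and $T_i$ from Lemma 5.1, and put $T=\prod T_i^{m_i}$.

Let $P$ be the $\pi$-adic completion of $D_{\rm perf}$. Then $(W(P),(d))$ is a perfect prism, so $C=W(P)/d$ is a perfectoid $R$-algebra [BS, Theorem 3.10]. It is $p$-torsion-free, because $\pi$ is a nonzerodivisor in $P$. The ring $C/p=D_{\rm perf}/\pi$ is faithfully flat over $R/p=S/\pi$.

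In $C$ we have $[T_i]=f_i+p^Nb_i$ for some $b_i$. Apply Lemma 5.3 with these $b_i$, and with $b=0$ for the element $d$. We obtain a new ring map $\rho:R\to C$. It agrees with the old one modulo $p$, and $\rho(f)$ is a unit multiple of $[T]$.

By André's flatness lemma [BS, Theorem 7.14], there is a $p$-completely faithfully flat map $C\to C'$ of perfectoid rings such that every element of $C'$ has a compatible system of $p$-power roots. Regard $C'$ as an $R$-algebra through $\rho$. It is $p$-complete and $p$-torsion-free, and $C'/p$ is faithfully flat over $R/p$. So each $C'/p^m$ is flat over $R/p^m$, and $C'$ is faithfully flat over $R$ [St, Tag 0912].

Thus $C'$ is a test algebra, and we may choose $\rho(f)^s$ to be a unit multiple of $[T^s]$. Since $p\in\mathfrak m$ and $C/p\to C'/p$ is faithfully flat,
$$\rho(f)^s\in\rho(\mathfrak m)C'\iff T^s\in\mathfrak nD_{\rm perf}.$$
Proposition 3.1 gives $\operatorname{ppt}(f)=\tau(1,\dots,1)$, which is rational by Lemma 5.2.

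If $\dim R=2$, then $R[1/p]$ is a principal ideal domain, so every $f$ has snc generic fibre. If $R/f$ has an isolated singularity, then $(R/f)[1/p]$ is regular, so the hypothesis holds again. ∎

## 6. Ramification: proof of Theorem 3

We use two facts from characteristic $p$. The number $\lambda$ is rational [BlMS]. By [MTW, Proposition 1.9],
$$\bar f^{\,N}\in(x)^{[q]}\iff N\ge\lambda q. \tag{6}$$
For (a) and (c), Lemma 3.2 lets us enlarge $V'$, keeping its uniformizer $\varpi'$, so that its residue field $k'$ is perfect. Let $S=k'[[t,X]]$, with $t$ corresponding to $\varpi'$, and let $g$ lift $f$. Note that $t^r$ divides $\pi$.

**(a)** By Lemma 2.1, $H_N(g)$ is a unit times $\bar f^N$ modulo $t$. So (6) and Theorem 1 give $\operatorname{ppt}_{V'}\ge\lambda$.

The map $k=V/\varpi\to V'/\varpi=k'[t]/t^r$ lifts to $k\to k'[[t]]$, because $k$ is formally smooth over $\mathbb F_p$. Let $G\in S$ be the image of $\bar f$ under this lift. With $P$ and $T$ as in the proof of Proposition 3.1, we have $T\equiv G\pmod{t^rP}$. By (6), $G^{\lceil\lambda q\rceil}\in(X)^{[q]}$. Hence
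$$T^{\lceil\lambda q\rceil+\lceil q/r\rceil}\in\big(G^{\lceil\lambda q\rceil},t^q\big)P\subseteq\mathfrak n^{[q]}P.$$
Using (5) and letting $q\to\infty$ gives $\operatorname{ppt}_{V'}\le\lambda+1/r$. If $q=p^j\le r$, then already $T^{\lceil\lambda q\rceil}\in\mathfrak n^{[q]}P$. This gives the other upper bound.

In particular, the lower bound $\lambda$ is attained when $\lambda\in\mathbb Z[1/p]$ and $r$ is large. To attain $\lambda+1/r$, take $p$ odd, $f=\varpi+x^2$ and $r=2p^j$. The vectors $(1-p^{-m})(1/r,1/2)$ have no carries. So Theorem 4 gives $\operatorname{ppt}_{V'}=1/2+1/r$.

**(b)** We may assume that $V$ has perfect residue field. In this part, let $t$ correspond to $\varpi$. Repeat the proof of Theorem 2 for $R=V[[x]]$, but apply Lemma 5.3 to $f_1,\dots,f_l$ with $\Lambda=V$ and $I=0$. Then $\rho:R\to C'$ is $V$-linear. So it extends to $V_e[[x]]$ by $\varpi^{1/p^e}\mapsto[t^{1/p^e}]$.

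The sequence $\varpi^{1/p^e},x$ is regular on $C'$, because $\varpi,x$ is. So the same ring $C'$ is a test algebra for every $e$, and
$$\operatorname{ppt}_{V_e}=\inf\{s:T^s\in(t^{1/p^e},X)D_{\rm perf}\}=p^{-e}\,\tau(1,p^e,\dots,p^e).$$
By Lemma 5.2 and the rationality of $\lambda$, the numbers $\varepsilon_e=p^e(\operatorname{ppt}_{V_e}-\lambda)$ are rational with a common denominator. By (a) they lie in $[0,1)$. So they take finitely many values.

**(c)** Apply Lemma 5.3 to the single element $f$, with $\Lambda=V$ and $I=0$. Let $N_0$ be the resulting integer, and put $M=N_0v(p)$, where $v$ is the valuation of $V$.

Take $C=V'[[x,y]]$ with one new variable $y$. The lemma gives an automorphism $x\mapsto x+\xi$ of $C$ that carries $f$ to a unit multiple of $f+\varpi'^{\,Mr}y$. By Theorem 1, adding an unused variable does not change the threshold. Therefore
$$\operatorname{ppt}_{V'}=\operatorname{ppt}\big(f+\varpi'^{\,Mr}y\big).$$

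Suppose $p^j\ge Mr$. For $q\ge p^j$, put
$$N_1=(\lceil p^j\lambda\rceil-1)\,q/p^j,\qquad N_2=q/p^j-1 .$$
These integers add without carries. By (3), the coefficient of $Y^{N_2}$ in $H_{N_1+N_2}(g+t^{Mr}Y)$ is
$$U_{N_2}\,t^{MrN_2}\,H_{N_1}(g).$$
Since $N_1<\lambda q$, Lemma 2.1 and (6) show that $H_{N_1}(g)\notin(t)+(X)^{[q]}$. Also $N_2<q$ and $MrN_2<q$. Hence
$$H_{N_1+N_2}(g+t^{Mr}Y)\notin(t,X,Y)^{[q]}.$$
Letting $q\to\infty$ in Theorem 1 gives $\operatorname{ppt}_{V'}\ge\lceil p^j\lambda\rceil/p^j$.

If $\lambda\in\mathbb Z[1/p]$, then (a) gives $\operatorname{ppt}_{V'}=\lambda$ for large $r$. Otherwise, let $b$ be the denominator of $\lambda$, and take $j$ minimal with $p^j\ge Mr$. Then
$$\operatorname{ppt}_{V'}-\lambda\ge\frac1{bp^j}\ge\frac1{bpMr}.\qquad∎$$
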